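\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbf C}
\newcommand{\nn}{\mathbf N}
\newcommand{\zz}{\mathbf Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\RE}{\operatorname{Re}}

\title[Normal form at an abelian CR singularity]
{A short proof of the holomorphic normal form at an abelian CR singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Gong--Stolovitch normal form for a real
analytic $2p$-dimensional submanifold of $\cc^{2p}$ at an abelian CR singularity.
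A Cayley transform turns the normalization of a pair of involutions into an equation
for a loop, which is solved by the implicit function theorem. One average over a torus
then normalizes all the deck transformations. Neither formal normal forms nor majorant
series are needed. We also shorten the proof of the companion theorem on commuting
biholomorphisms of Poincar\'e type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A CR singularity of a real submanifold of $\cc^n$ is a point near which the complex
tangent spaces do not all have the same dimension. The local theory of such points goes
back to Bishop~\cite{Bi65}. Moser and Webster~\cite{MW83} associated a pair of holomorphic
involutions with a real analytic $n$-manifold whose complex tangent is a line. With these
they obtained a convergent normalization in the elliptic case with non-zero Bishop
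invariant. Gong and Stolovitch~\cite{GS16} treated the opposite extreme, where $n=2p$ and
the complex tangent has dimension $p$. There are then $p$ pairs of involutions, and the
normalization theorem of~\cite{GS16} applies when the $p$ products commute. We refer
to~\cite{GS26} for a survey of the subject.

The aim of this paper is to prove that theorem from its definitions. The convergence
theorem of Moser and Webster is not assumed; it receives a short proof along the way.

\subsection{Quadrics and deck transformations}
Let $p=e_*+2s_*$. The indices $e,s$ run over $1\le e\le e_*<s\le e_*+s_*$. Define an
involution $j\mapsto j'$ of $\{1,\dots,p\}$ by $e'=e$ and $s'=s+s_*$. With
$z'=(z_1,\dots,z_p)$, consider a real analytic third order perturbation of a product
quadric,
\begin{equation}\label{M}
M\colon\ z_{p+j}=E_j(z',\ov z')=(z_j+2\gamma_j\ov z_{j'})^2+O(3),\qquad 1\le j\le p,
\end{equation}
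where
\begin{equation}\label{gam}
0<\gamma_e<1/2,\qquad \RE\gamma_s<1/2,\quad\gamma_s\ne0,\qquad
\gamma_{s'}=1-\ov\gamma_s.
\end{equation}
Choose $\la_j$, and put $\mu_j=\la_j^2$, so that
\begin{equation}\label{lam}
\la_e+\la_e^{-1}=\gamma_e^{-1},\quad\la_e>1,\qquad
\la_s^2=\ov\gamma_s^{\,-1}-1,\qquad \la_{s'}=\ov\la_s^{\,-1}.
\end{equation}
By \eqref{gam}, no $\mu_j$ has modulus one.

The complexification $\mathcal M$ of $M$ is $(\cc^{2p},0)$ with coordinates $(z',w')$,
equipped with
\[
\pi_1(z',w')=(z',E(z',w')),\qquad \rho(z',w')=(\ov w',\ov z').
\]
Thus $M=\pi_1(\fix\rho)$. A \emph{deck transformation} is a biholomorphic germ $\tau$ of
$(\mathcal M,0)$ with $\pi_1\tau=\pi_1$. Suppose that there are $2^p$ of them, which is
condition~D of~\cite{GS16}. They are then generated by commuting involutions
$\tau_{11},\dots,\tau_{1p}$, each fixing a hypersurface; we recall why, and fix the
numbering, in Lemma~\ref{linear}. Put $\tau_{2j}=\rho\tau_{1j}\rho$. At the linear level,
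$\tau_{1j}$ commutes with every $\tau_{2k}$ except $\tau_{2j'}$.

\begin{defn}[\cite{GS16}]
The CR singularity of $M$ is \emph{abelian} if $\pi_1$ has $2^p$ deck transformations and
the maps $\sigma_j=\tau_{1j}\tau_{2j'}$, $1\le j\le p$, commute pairwise.
\end{defn}

\subsection{Normalization at an abelian CR singularity}
The following is Theorem~1.3 of~\cite{GS16}.

\begin{thm}\label{main}
Let $M$ be given by \eqref{M}--\eqref{gam} and have an abelian CR singularity at the
origin. Then $M$ is holomorphically equivalent to
\[
\widehat M\colon\ z_{p+j}=\La_j(\zeta)\zeta_j,\qquad 1\le j\le p,
\]
where $\zeta=\zeta(z',\ov z')$ is the solution, vanishing at the origin, of
\begin{equation}\label{zeta}
\begin{aligned}
\zeta_e&=\frac{(1+\La_e^2)z_e\ov z_e-\La_e(z_e^2+\ov z_e^2)}{(1-\La_e^2)^2},\\
\zeta_j&=\frac{(\La_j+\La_j^3)z_j\ov z_{j'}-\La_j(z_j^2+\La_j^2\ov z_{j'}^2)}
{(1-\La_j^2)^2},\qquad j=s,s'.
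\end{aligned}
\end{equation}
Here the $\La_j=\La_j(\zeta)$ are holomorphic, $\La_j(0)=\la_j$, and
\begin{equation}\label{real}
\La_e=\ov{\La_e\circ\rho_z},\qquad \La_s^{-1}=\ov{\La_{s'}\circ\rho_z},\qquad
\rho_z(\zeta)=(\ov\zeta_{1'},\dots,\ov\zeta_{p'}).
\end{equation}
\end{thm}

The only earlier proofs known to us are the two in~\cite{GS16}. Both begin with the formal
normal form of Moser and Webster and repeatedly factor maps into a normalized part and a
part in a centralizer. Convergence comes from a majorant argument, either that of
\cite[Theorem~4.1]{MW83} or that of Theorem~\ref{comm} below. A general correspondence
between submanifolds and families of involutions then leads back to $M$.

Our proof has three steps.
\begin{enumerate}
\item For a single $\sigma=\sigma_j$ we seek annuli $y$ with
$y(m\omega)=\sigma(y(\omega))$. The Cayley transform $V=(\sigma-I)\circ(\sigma+I)^{-1}$
turns this into an equation $H_mu=V(u)$ for a loop $u$, with $H_m$ a \emph{bounded}
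Fourier multiplier. The implicit function theorem and two symmetries reduce it to one
scalar equation with a simple root (section~\ref{secpair}).
\item The annuli give a circle action that commutes with every map commuting with
$\sigma_j$. So the $p$ circle actions commute, and the normal coordinates are obtained by
averaging (section~\ref{secinv}).
\item A comparison of two Jacobians leads back to $M$ (section~\ref{secman}).
\end{enumerate}

Several ideas are borrowed. The statement proved in the first step is due to Moser and
Webster. After the Cayley transform, its proof is modelled on the Lyapunov--Schmidt proof
of Devaney's reversible centre theorem~\cite{De76,Va82}, with $H_m$ in place of the time
derivative; see~\cite{Ci02} for such reductions for periodic points of reversible maps.
Normalization by means of a torus action is the viewpoint of Zung~\cite{Zu02} and
Raissy~\cite{Ra10}, and the averaging is that of Cartan and Bochner. The symmetric
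functions that realize $\widehat M$, and the linear algebra of section~\ref{secdeck}, come
from~\cite{MW83,GS16}. What we have not found elsewhere is the reduction of the
Moser--Webster problem to the equation $H_mu=V(u)$.

\subsection{Commuting biholomorphisms}
Let $F_1,\dots,F_\ell$ be biholomorphic germs of $(\cc^n,0)$ with linear parts
$D_i=\diag(\mu_{i1},\dots,\mu_{in})$. We recall two definitions from~\cite{GS16}.

The family is \emph{formally} (resp. \emph{holomorphically}) \emph{completely integrable}
if there is a formal (resp. holomorphic) change of coordinates $\Phi$ such that
\[
\Phi^{-1}F_i\Phi(x)=\hat F_i(x)=(m_{i1}(x)x_1,\dots,m_{in}(x)x_n),\qquad
m_{ij}(0)=\mu_{ij},
\]
where
\begin{itemize}
\item[(a)] $m_{ij}\circ D_k=m_{ij}$ for all $i,j,k$;
\item[(b)] given $j$ and $Q\in\nn^n$ with $|Q|>1$, we have $\mu_i^Q=\mu_{ij}$ for all $i$
exactly when $m_i^Q=m_{ij}$ for all $i$.
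\end{itemize}
The linear parts are of \emph{Poincar\'e type} if there are $d>1$ and $c>0$ with the
following property. Whenever $Q\in\nn^n$ and $\mu_k^Q\neq\mu_{kj}$ for some $k$, one can
find $i$ and $Q'\in\nn^n$ with
\begin{equation}\label{poin}
\begin{gathered}
Q'-Q\in\nn^n\cup(-\nn^n),\qquad \mu_k^{Q'}=\mu_k^Q\ \text{ for all }k,\\
\mu_i^{Q'}\ne\mu_{ij},\qquad \max(|\mu_i^{Q'}|,|\mu_i^{-Q'}|)>c^{-1}d^{|Q'|}.
\end{gathered}
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{GS16}}]\label{comm}
A formally completely integrable family with linear parts of Poincar\'e type is
holomorphically completely integrable.
\end{thm}

Our proof of Theorem~\ref{main} does not use this result. We prove it in
section~\ref{seccomm}, because the same tools apply. There we keep the splitting of the
conjugacy equation from~\cite{GS16}, and replace the majorant computation by a scaling and
the implicit function theorem, in the manner of Meyer~\cite{Me75}. The results
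of~\cite{GS16} on rigidity and on attached submanifolds are not considered here.

\subsection{Notation}
We write $I$ for the identity and $LF$ for the linear part of $F$ at the origin. For a
function $f$ on $\mathcal M$, put $f^*=\ov{f\circ\rho}$, so that
$(f\circ g)^*=f^*\circ\rho g\rho$.

Let $\TT$ be the unit circle. The Wiener algebra $W(\TT^n)$ is the Banach algebra of
Fourier series $v=\sum v_k\omega^k$ with $\|v\|=\sum|v_k|<\infty$. Apart from the
holomorphic implicit function theorem in Banach spaces, we use two elementary facts.
\begin{itemize}
\item[(W1)] Substituting elements of small norm into a convergent power series is a
holomorphic operation.
\item[(W2)] Suppose that the functions $h_k(X)=\sum_\nu h_{k,\nu}(X-X_0)^\nu$, $k\in\zz^n$,
are holomorphic and bounded by $C$ on one polydisc of radius $r$ about $X_0$. By Cauchy's
estimates, the Fourier multiplier $K_\nu$ with symbol $(h_{k,\nu})_k$ has norm at most
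$Cr^{-|\nu|}$. Hence
\[
(X,v)\longmapsto\sum_kh_k(X)v_k\omega^k=\sum_\nu(X-X_0)^\nu K_\nu v
\]
is holomorphic for $X$ near $X_0$. The entries of $X$ may be numbers or elements of
$W(\TT^n)$.
\end{itemize}

\section{Deck transformations and their linear parts}\label{secdeck}

An involution $\tau$ is always linearizable: the map $\psi=\frac12(I+L\tau\circ\tau)$ is
tangent to the identity and satisfies $\psi\circ\tau=L\tau\circ\psi$.

\begin{lemma}\label{linear}
Suppose that $\pi_1$ has $2^p$ deck transformations. They are generated by commuting
involutions $\tau_{11},\dots,\tau_{1p}$, and there are linear coordinates $(\xi,\eta)$ on
$\mathcal M$ such that
\begin{equation}\label{rho}
\xi_e^*=\eta_e,\qquad \xi_s^*=\xi_{s'},\qquad \eta_s^*=\eta_{s'},
\end{equation}
and such that $L\tau_{1j}$ and $L\tau_{2j'}$ change only the pair $(\xi_j,\eta_j)$, which
they send to $(\la_j\eta_j,\la_j^{-1}\xi_j)$ and $(\la_j^{-1}\eta_j,\la_j\xi_j)$
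respectively.
\end{lemma}

\begin{proof}
Substituting $iz_{j'}$ for $z_j$ and $-z_{p+j'}$ for $z_{p+j}$ in \eqref{M}, we may assume
from now on that
\begin{equation}\label{ell}
E_j(z',w')=l_j^2+O(3),\qquad l_j=z_j-2\gamma_{j'}w_{j'}.
\end{equation}
The functions $(z',l)$ are coordinates on $\mathcal M$. The linear part of a deck
transformation preserves $z'$ and each $l_j^2$, so it is one of the $2^p$ maps
$(z',l)\mapsto(z',\pm l_1,\dots,\pm l_p)$. A germ of finite order that is tangent to the
identity is the identity. Hence $L$ is an isomorphism from the deck group onto this group
of sign changes. Let $\tau_{1j}$ correspond to the change of sign of $l_j$ alone.

Define $(\xi,\eta)$ by
\[
z_j=\xi_j+\la_j\eta_j,\qquad w_{j'}=c_j(\xi_j+\la_j^{-1}\eta_j),\qquad
c_e=\la_e,\quad c_s=c_{s'}=1.
\]
The antilinear involution described by \eqref{rho} exchanges $z_j$ and $w_j$, so it is
indeed $f\mapsto f^*$. By \eqref{lam} we have $c_j(1+\mu_j^{-1})=\gamma_{j'}^{-1}$.
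Therefore the map $(\xi_j,\eta_j)\mapsto(\la_j\eta_j,\la_j^{-1}\xi_j)$ fixes $z_j$ and sends
$w_{j'}$ to $\gamma_{j'}^{-1}z_j-w_{j'}$, that is, $l_j$ to $-l_j$. So this map is
$L\tau_{1j}$. The formula for $L\tau_{2j'}=\rho(L\tau_{1j'})\rho$ follows from \eqref{rho}
and \eqref{lam}.
\end{proof}

\section{Normal form of a pair of involutions}\label{secpair}

In this section $x=(\xi,\eta,t)\in\cc\times\cc\times\cc^{n-2}$, and
\[
R_ax=(a\xi,a^{-1}\eta,t),\qquad Tx=(\eta,\xi,t).
\]
A germ $f$ has \emph{weight} $k$ if $f\circ R_a=a^kf$ for $a\in\TT$. The germs of weight
$0$ are the holomorphic functions of $(\xi\eta,t)$. Those of weight $1$ and $-1$ are their
products with $\xi$ and with $\eta$.

\subsection{The Moser--Webster theorem}

\begin{prop}\label{pair}
Let $\alpha,\beta$ be holomorphic involutions of $(\cc^n,0)$ with $L\alpha=R_\la T$ and
$L\beta=R_{1/\la}T$, where $|\la|\ne1$. Put $\sigma=\alpha\beta$ and $\mu=\la^2$. There are
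a biholomorphic germ $\Phi$ with diagonal linear part and a holomorphic function
$m=m(\xi\eta,t)$ with $m(0)=\mu$, such that
\[
\Phi^{-1}\sigma\Phi(x)=(m\xi,m^{-1}\eta,t),\qquad \Phi^{-1}\beta\Phi=T.
\]
\end{prop}

\begin{proof}
After conjugating by $R_{\sqrt\la}$ and linearizing $\alpha$, we may assume that
$\alpha=T$. Then $L\sigma=R_\mu$ and $T\sigma T=\sigma^{-1}$.

\smallskip
\emph{The Cayley transform.} Since $\mu\ne-1$, the germ $V=(\sigma-I)\circ(\sigma+I)^{-1}$
is well defined. For $y,\tilde y$ near $0$,
\begin{equation}\label{cayley}
\tilde y=\sigma(y)\iff \tilde y-y=V(\tilde y+y).
\end{equation}
As $\tilde y=\sigma(y)$ implies $Ty=\sigma(T\tilde y)$, we have $V\circ T=-T\circ V$.

For the moment let $m$ be a complex parameter near $\mu$. On loops
$u=\sum u_k\omega^k\in W(\TT)^n$ define
\[
H_mu=\sum_{k\in\zz}h_k(m)u_k\omega^k,\qquad h_k(m)=\frac{m^k-1}{m^k+1}=-h_{-k}(m).
\]
Since $|\mu|\ne1$, the $h_k$ are uniformly bounded near $\mu$. By (W1) and (W2),
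\[
\mathcal F(u,m)=H_mu-V\circ u
\]
is holomorphic near $(0,\mu)$. We shall solve $\mathcal F=0$.

\smallskip
\emph{Reduction to finite dimension.} We have
$LV=\diag(h_1,h_{-1},h_0,\dots,h_0)$, evaluated at $\mu$. So $\partial_u\mathcal F(0,\mu)$
multiplies the $k$th Fourier coefficient by $h_k(\mu)-h_l(\mu)$, where $l=1,-1,0$ in the
$\xi$-, $\eta$- and $t$-components respectively. The numbers $h_k(\mu)$ are distinct, differ
from $\pm1$, and accumulate only at $\pm1$. Hence the factors with $k\neq l$ are bounded
away from zero.

The modes with $k=l$ make up the loops $\omega\mapsto R_\omega x$, which we identify with
the points $x\in\cc^n$. Let $P$ be the projection onto these modes. It commutes with
$H_m-LV$, and $H_m-LV$ is invertible on $\ker P$ for $m$ near $\mu$. By the implicit
function theorem, the equations
\[
Pu=x,\qquad (I-P)\mathcal F(u,m)=0
\]
have a unique small solution $u(x,m)$. It is holomorphic near $(0,\mu)$, and
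\begin{equation}\label{first}
u(x,m)=R_\omega x+O(|x|^2).
\end{equation}
It remains to solve $B(x,m):=P\mathcal F(u(x,m),m)=0$ in $\cc^n$.

\smallskip
\emph{Symmetries.} The rotations $u(\omega)\mapsto u(a\omega)$, $a\in\TT$, commute with
$\mathcal F$. The reflection $u(\omega)\mapsto Tu(1/\omega)$ anticommutes with
$\mathcal F$, because $h_{-k}=-h_k$ and $V\circ T=-T\circ V$. These isometries commute with
$P$ and act on its range as $R_a$ and $T$. Uniqueness gives
\begin{equation}\label{equiv}
u_k(R_ax,m)=a^ku_k(x,m),\qquad u_k(Tx,m)=Tu_{-k}(x,m),
\end{equation}
and therefore
\[
B(R_ax,m)=R_aB(x,m),\qquad B(Tx,m)=-TB(x,m).
\]
By the first identity, $B=(\xi b_1,\eta b_2,b_3)$ with $b_1,b_2,b_3$ holomorphic in
$(\xi\eta,t,m)$. By the second, $b_2=-b_1$ and $b_3=0$. Only the scalar equation $b_1=0$ is
left. From \eqref{first},
\[
b_1(0,0,m)=h_1(m)-h_1(\mu),
\]
which has a simple zero at $m=\mu$. So $b_1=0$ has a holomorphic solution
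$m=m(\xi\eta,t)$ with $m(0)=\mu$. With this $m$, the loop $u=u(x,m)$ satisfies
$H_mu=V\circ u$ for all small $x$.

\smallskip
\emph{The conjugacy.} By \eqref{cayley}, $\sigma$ maps the loop $\frac12(u-H_mu)$ pointwise
to the loop $\frac12(u+H_mu)$. Let $\Phi(x)$ be the value of the first loop at $\omega=1$.
Then $\Phi$ is holomorphic, and
\[
\Phi=\sum_k\frac{u_k}{1+m^k},\qquad
\sigma\circ\Phi=\sum_k\frac{m^ku_k}{1+m^k}.
\]
By \eqref{first}, $L\Phi=(I+R_\mu)^{-1}$. By \eqref{equiv}, the $k$th term of each sum is
its part of weight $k$. Composition with $x\mapsto(m\xi,m^{-1}\eta,t)$ multiplies a germ of
weight $k$ by $m^k$, so $\sigma(\Phi(x))=\Phi(m\xi,m^{-1}\eta,t)$. Finally, \eqref{equiv}
gives
\[
\Phi\circ T=T\sum_k\frac{u_k}{1+m^{-k}}=T\circ\sigma\circ\Phi=\beta\circ\Phi.\qedhere
\]
\end{proof}

\subsection{The associated circle action}
Put $\theta_a=\Phi R_a\Phi^{-1}$ for $a\in\TT$. Since $L\Phi$ is diagonal,
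$L\theta_a=R_a$. From now on weights refer to the action $\theta$, and we write $m$ for
$m\circ\Phi^{-1}$. The part $f_k$ of weight $k$ of a germ $f$ then satisfies
\begin{equation}\label{wt}
(f\circ\sigma)_k=m^kf_k.
\end{equation}

\begin{lemma}\label{weights}
\begin{itemize}
\item[(i)] A germ is $\sigma$-invariant if and only if it has weight $0$. It is then
invariant under $\alpha$ and $\beta$.
\item[(ii)] Let $f\ne0$ and $f\circ\sigma=cf$, where $c$ is a $\sigma$-invariant germ with
$c(0)=\mu^k$. Then $f$ has weight $k$, and $c=m^k$.
\item[(iii)] A biholomorphic germ $g$ of $(\cc^n,0)$ that commutes with $\sigma$ preserves
$m$ and commutes with every $\theta_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $f\circ\sigma=cf$, where $c$ has weight $0$ and $c(0)=\mu^k$. By \eqref{wt},
$(m^l-c)f_l=0$ for all $l$, and $m^l-c$ is a unit for $l\ne k$. So $f=f_k$, and $c=m^k$
unless $f=0$. The case $c=1$ gives (i), since $T$ preserves $\xi\eta$ and $t$, and
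$\alpha=\sigma\beta$. Then (ii) follows as well.

For (iii), let $f$ be a component of $\Phi^{-1}$ and let $k\in\{1,-1,0\}$ be its weight.
We have $(f\circ g)\circ\sigma=(m\circ g)^k\,f\circ g$, and $m\circ g$ is
$\sigma$-invariant. By (ii), $f\circ g$ has weight $k$, which means that
$f\circ g\theta_a=f\circ\theta_ag$. The case $k=1$ also gives $m\circ g=m$.
\end{proof}

\section{Submanifolds with an abelian CR singularity}

Let $M$ be as in Theorem~\ref{main}. Write $\alpha_j=\tau_{1j}$ and $\beta_j=\tau_{2j'}$,
so that $\sigma_j=\alpha_j\beta_j$. Each of the three families $\{\alpha_j\}$,
$\{\beta_j\}$, $\{\sigma_j\}$ is commutative, and
\begin{equation}\label{rev}
\rho\alpha_j\rho=\beta_{j'},\qquad \rho\sigma_j\rho=\sigma_{j'}^{-1}.
\end{equation}

\subsection{Normal form of the deck transformations}\label{secinv}

\begin{prop}\label{family}
There are holomorphic coordinates $(\xi,\eta)$ on $\mathcal M$ that satisfy \eqref{rho}
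and, for each $j$,
\begin{equation}\label{nf}
\begin{gathered}
(\xi_j,\eta_j)\circ\alpha_j=(\La_j\eta_j,\La_j^{-1}\xi_j),\qquad
(\xi_j,\eta_j)\circ\beta_j=(\La_j^{-1}\eta_j,\La_j\xi_j),\\
(\xi_j,\eta_j)\circ\alpha_k=(\xi_j,\eta_j)\circ\beta_k=(\xi_j,\eta_j),\qquad k\ne j.
\end{gathered}
\end{equation}
The $\La_j$ are holomorphic functions of $\zeta=(\xi_1\eta_1,\dots,\xi_p\eta_p)$ that
satisfy $\La_j(0)=\la_j$ and \eqref{real}.
\end{prop}

\begin{proof}
Let $(\xi^0,\eta^0)$ be the linear coordinates of Lemma~\ref{linear}.
Proposition~\ref{pair} applies to each pair $\alpha_j,\beta_j$, and yields a function $m_j$
and a circle action $\theta^j$. By Lemma~\ref{weights}(iii), every $\sigma_k$ preserves
$m_j$ and commutes with $\theta^j$. The same statement, applied to $\sigma_k$ and
$g=\theta^j_a$, shows that $\theta^j$ commutes with $\theta^k$. Thus
$\theta_a=\theta^1_{a_1}\cdots\theta^p_{a_p}$ is an action of $\TT^p$ near the origin.

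Let $\La_j$ be the square root of $m_j$ with $\La_j(0)=\la_j$. By Lemma~\ref{weights}(i),
it is invariant under all $\alpha_k$ and $\beta_k$. With $da$ the normalized Haar measure,
set
\[
\xi_j=\int_{\TT^p}a_j^{-1}\,\xi^0_j\circ\theta_a\,da=\xi_j^0+O(2).
\]
For $k\ne j$, this function has weight $0$ for $\theta^k$, so it is invariant under
$\alpha_k$ and $\beta_k$. It has weight $1$ for $\theta^j$, so
$\xi_j\circ\alpha_j\beta_j=\La_j^2\xi_j$. We may therefore define
\[
\eta_j=\La_j^{-1}\,\xi_j\circ\alpha_j=\La_j\,\xi_j\circ\beta_j=\eta_j^0+O(2).
\]
For $k\ne j$, the first expression is invariant under $\alpha_k$ and the second under
$\beta_k$. This proves \eqref{nf}.

We turn to $\rho$. By \eqref{rev}, $m_j^*$ is invariant under all $\sigma_k$, and
$\xi_j^*\circ\sigma_{j'}=\xi_j^*/m_j^*$. The value of $1/m_j^*$ at the origin is
$\mu_e^{-1}$ for $j=e$, and $\mu_{s'}$ for $j=s$. So Lemma~\ref{weights}(ii) gives
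$m_e^*=m_e$ and $m_s^*=m_{s'}^{-1}$. Taking square roots,
\begin{equation}\label{Lstar}
\La_e^*=\La_e,\qquad \La_s^*=\La_{s'}^{-1}.
\end{equation}
Now regard \eqref{nf}, for a fixed $j$, as a linear system for the pair of functions
$(\xi_j,\eta_j)$. By \eqref{rev} and \eqref{Lstar}, the pair $(\eta_e^*,\xi_e^*)$ solves
the system of index $e$, and $(\xi_s^*,\eta_s^*)$ solves the system of index $s'$. Replace
\[
(\xi_e,\eta_e)\ \text{ by }\ \tfrac12(\xi_e+\eta_e^*,\ \eta_e+\xi_e^*),\qquad
(\xi_{s'},\eta_{s'})\ \text{ by }\ (\xi_s^*,\eta_s^*).
\]
This preserves \eqref{nf} and the linear parts, and it achieves \eqref{rho}.

By \eqref{nf} and Lemma~\ref{weights}(ii), the new coordinates satisfy
$(\xi_j,\eta_j)\circ\theta_a=(a_j\xi_j,a_j^{-1}\eta_j)$. Each $\La_j$ is
$\theta$-invariant, so it is a holomorphic function of $\zeta$. Since
$\zeta_j^*=\zeta_{j'}$, the relations \eqref{Lstar} are the same as \eqref{real}.
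\end{proof}

\subsection{Normal form of the submanifold}\label{secman}

\begin{proof}[Proof of Theorem~\ref{main}]
In the coordinates of Proposition~\ref{family}, define
$\hat\pi\colon\mathcal M\to\cc^{2p}$ by
\[
\hat z_j=\xi_j+\La_j\eta_j,\qquad \hat z_{p+j}=\La_j\xi_j\eta_j.
\]
Put $v_j=\xi_j-\La_j\eta_j$. Then $(\hat z',v)$ are coordinates on $\mathcal M$, in which
$\alpha_j$ only changes the sign of $v_j$. So $\pi_1$ is even in each $v_j$. Since
$v_j^2=\hat z_j^2-4\hat z_{p+j}$, it follows that
\[
\pi_1=G\circ\hat\pi
\]
for a holomorphic germ $G$ of $(\cc^{2p},0)$. The Jacobian determinant of $\hat\pi$ is a
unit times $v_1\cdots v_p$. By \eqref{ell}, that of $\pi_1$ is
$c\,l_1\cdots l_p+O(p+1)$ with $c\ne0$. Both vanish to order exactly $p$ at the origin.
By the chain rule, $G$ is biholomorphic. Thus $M=\pi_1(\fix\rho)$ is equivalent to
$\hat\pi(\fix\rho)$.

To identify this manifold, write $z$ for $\hat z$. On $\fix\rho$ we have $\ov f=f^*$. So
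\eqref{rho} and \eqref{Lstar} give
\[
z_j=\xi_j+\La_j\eta_j,\qquad \ov z_{j'}=C_j(\xi_j+\La_j^{-1}\eta_j),\qquad
C_e=\La_e,\quad C_s=C_{s'}=1.
\]
Equivalently,
\[
\xi_j=\frac{z_j-\La_j^2C_j^{-1}\ov z_{j'}}{1-\La_j^2},\qquad
\eta_j=\frac{\La_j(C_j^{-1}\ov z_{j'}-z_j)}{1-\La_j^2}.
\]
The linear parts of these relations show that $z'\colon\fix\rho\to\cc^p$ is a local
diffeomorphism. Multiplying the two formulas gives \eqref{zeta}. The right-hand sides of
\eqref{zeta} are $O(|z'|^2)$, so these equations determine $\zeta$ by the implicit function
theorem. Since $z_{p+j}=\La_j(\zeta)\zeta_j$, we conclude that
$\hat\pi(\fix\rho)=\widehat M$.
\end{proof}

\section{Commuting biholomorphisms of Poincar\'e type}\label{seccomm}

\begin{proof}[Proof of Theorem~\ref{comm}]
After conjugating the family by $L\Phi$, we may assume that $\Phi$ is tangent to the
identity. Write $F_i=D_i+f_i$, and let $e_1,\dots,e_n$ be the standard basis of $\zz^n$.

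\smallskip
\emph{A grading.} Let $\Gamma=\{P\in\zz^n\colon m_i^P=1\text{ for all }i\}$. Assign to
$x^Q$ the class $[Q]\in\zz^n/\Gamma$, and let $g_\delta$ be the part of class $\delta$ of a
series $g$. If $0\ne P\in\nn^n$ and $\mu_i^P=1$ for all $i$, then (b), applied to $j=1$ and
$Q=P+e_1$, shows that $P\in\Gamma$. Hence $[Q']=[Q]$ in \eqref{poin}, and (a) says exactly
that each $m_{ij}$ has class $0$. Consequently
$(g\circ\hat F_i)_\delta=m_i^\delta g_\delta$, where $m_i^{[Q]}=m_i^Q$.

Define $\Psi$ by $\Psi_j=(\Phi_j)_{[e_j]}$. It is tangent to the identity, composition with
it preserves classes, and $\Psi_j\circ\hat F_i=m_{ij}\Psi_j$. Replace $\Phi$ by
$\Phi\circ\Psi^{-1}$ and $m_{ij}$ by $m_{ij}\circ\Psi^{-1}$. This preserves $\Gamma$, (a)
and (b), and now $(\Phi_j)_{[e_j]}=x_j$. We show that this $\Phi$ converges. The equation
$\Phi\circ\hat F_i=F_i\circ\Phi$ reads
\begin{equation}\label{conj}
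(m_i^\delta-\mu_{ij})(\Phi_j)_\delta=(f_{ij}\circ\Phi)_\delta.
\end{equation}

\smallskip
\emph{The divisors.} Let $\Delta_j$ be the set of classes $\delta\ne[e_j]$ that contain some
$Q\in\nn^n$ with $|Q|>1$. By (b), the Poincar\'e condition applies to such a $Q$. For each
$\delta\in\Delta_j$ choose $i=i(j,\delta)$ and $Q'\in\delta$ as in \eqref{poin}, and put
\[
\kappa_{j\delta}(X)=(X_i^{Q'}-\mu_{ij})^{-1},\qquad X=(X_{ik})\in\cc^{\ell n}.
\]
These functions are holomorphic and uniformly bounded on one polydisc about
$\mu=(\mu_{ik})$. Indeed, if $d^{-1/2}<|X_{ik}/\mu_{ik}|<d^{1/2}$ for all $i,k$, then
$|X_i^{Q'}|$ or its inverse exceeds $c^{-1}d^{|Q'|/2}$. This gives
$|\kappa_{j\delta}|\le2/|\mu_{ij}|$ once $|Q'|$ exceeds a fixed bound. Only finitely many
functions remain, and each is holomorphic at $\mu$.

\smallskip
\emph{Scaling.} Let $x$ range over $\TT^n$, so that each $x_j$ is invertible in
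$W=W(\TT^n)$, and extend the grading to $W$. Regard $u=\Phi(tx)/t$ and $X=(m_{ij}(tx))$ as
formal power series in one variable $t$, with coefficients in $W$. Put
$g_{ij}(t,u)=f_{ij}(tu)/t^2$. Then \eqref{conj} gives
\begin{align*}
u_j&=x_j+t\sum_{\delta\in\Delta_j}\kappa_{j\delta}(X)\,
\bigl(g_{i(j,\delta)j}(t,u)\bigr)_\delta,\\
X_{ij}&=\mu_{ij}+t\,x_j^{-1}\bigl(g_{ij}(t,u)\bigr)_{[e_j]}.
\end{align*}
This system has the form $Y=Y_0+t\,\mathcal G(t,Y)$, with $Y=(u,X)\in W^{n+\ell n}$ and
$Y_0=(x,\mu)$. By (W1) and (W2), $\mathcal G$ is holomorphic near $(0,Y_0)$. Such an
equation determines the coefficients of a formal solution recursively, and it has a
holomorphic solution by the implicit function theorem. So $u$ and $X$ converge for small
$t$. The norm in $W$ of a polynomial is the sum of the moduli of its coefficients.
Therefore $\Phi$ and the $m_{ij}$ converge near the origin.
\end{proof}

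\end{document}
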